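\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Swan modules and quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C05; Secondary 19A13, 55P15}

\begin{abstract}
We give a short and elementary proof of the theorem of Hofmann and Nicholson
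that a Swan module over a group with periodic cohomology can be stably free
without being free, which settled Problem A4 in the list of C.\,T.\,C. Wall.
The key point is that, if the Swan module $(N,r)$ is free over the quaternion
group of order $8p$ with $p$ an odd prime, then $r$ or $-r$ is a square
mod $4p$. As applications, we obtain infinitely many quaternion groups with
non-free stably free Swan modules, and we recover the finite complexes of
Hofmann and Nicholson which need two stabilisations to become homotopy
equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $N \in \Z G$ be the sum of its elements. For
an integer $r$ prime to $|G|$, the ideal $(N,r) = \Z N + r \Z G$ is called a
\textit{Swan module}. It is a projective $\Z G$-module whose isomorphism class
depends only on $r \bmod |G|$ \cite[Section 6]{Sw60}. Such modules measure the
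effect of changing the $k$-invariant of a periodic resolution, and this is how
they enter the study of spherical space forms and of finite CW-complexes.

Must a stably free Swan module be free? This was asked by Dyer \cite{Dy76} and
Plotnick \cite{Pl82} and, for groups with periodic cohomology, it is Problem A4
in Wall's list \cite{Wa79}. Hofmann and Nicholson found a counterexample
\cite[Theorem A]{HN25}. Write $Q_{4n}$ for the quaternion group of order $4n$,
which acts freely on $S^3$ and so has periodic cohomology. We will give a new
proof of their result:

\begin{thmx}[Hofmann--Nicholson] \label{thmx:main}
Over $Q_{56}$, the Swan module $(N,15)$ is stably free but not free. In
particular, some finite group with periodic cohomology has a non-free stably
free Swan module.
\end{thmx}

In \cite{HN25}, stable freeness is read off from the computation of the Swan
subgroup of $Q_{8p}$ by Bentzen--Madsen \cite{BM83}. For non-freeness, the
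module is located in a set of double cosets described by Swan
\cite[Section 11]{Sw83}, and this set is analysed by finding generators for
several unit groups. That step relies on class numbers and bases of cyclotomic
units, and it is carried out for $p=7$ only.

None of this is needed here. We prove stable freeness by writing down a single
unit, whose coefficients lie in $\Z[\frac{1+\sqrt{-7}}{2}]$. Non-freeness is a
special case of the following, which is proved by comparing the norms of two
real units mod $4$ and mod $p$.

\begin{thmx} \label{thmx:square}
Let $p$ be an odd prime. If $(N,r)$ is free over $Q_{8p}$, then $r$ or $-r$ is
a square mod $4p$.
\end{thmx}

Besides the projectivity of Swan modules, the two proofs use only textbook
facts: the lemmas of Schanuel and Whitehead, the perfectness of $\SL_2(\F_7)$,
and Kronecker's theorem on roots of unity.

Several of the ideas have earlier sources. The passage from a free Swan module
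to a unit of $\Z G/N$ is due to Swan \cite[Lemma 6.3]{Sw60}, and lifting
elementary matrices across a pullback square is a standard device from
\cite{Mi71}. The fact that a unit of the quaternion order $\Z[\zeta_{4p},j]$
has only one non-zero coordinate over $\Z[\zeta_{4p}]$, which we reprove, is due
to Magurn--Oliver--Vaserstein \cite[Lemma 7.5]{MOV83}. It is also used in
\cite{HN25}, as is Swan's idea \cite[Section 11]{Sw83} of taking determinants
mod $2$ over the dihedral quotient. What we add is the explicit unit, and the
observation that a Legendre symbol can replace the unit group calculations.

We now give two applications. Bentzen--Madsen showed that, if $2$ has odd order
mod $p$, then $(N,r)$ is stably free over $Q_{8p}$ for all
$r \equiv \pm 1 \bmod 8$ prime to $p$ \cite[Theorem 3.5 and Addendum 3.6]{BM83}
(see also \cite[Section 2.2]{HN25}). Together with Theorem~\ref{thmx:square},
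this immediately gives an infinite family of examples.

\begin{corollary}
Let $p$ be an odd prime modulo which $2$ has odd order, such as any prime
$p \equiv 7 \bmod 8$. If $r \equiv 1 \bmod 8$ is a quadratic non-residue mod
$p$, then $(N,r)$ is stably free but not free over $Q_{8p}$.
\end{corollary}

The second application is \cite[Theorem B]{HN25}, which answered a question of
Dyer. Examples in dimension two, with infinite fundamental group, have since
been found by Nicholson \cite{Ni26}. We write $\simeq_s$ for simple homotopy
equivalence.

\begin{corollary}[Hofmann--Nicholson] \label{cor:CW}
For each positive $n \equiv 3 \bmod 4$, there are finite $n$-complexes $X$ and
$Y$, with fundamental group $Q_{56}$ and $(n-1)$-connected universal covers,
such that $X \vee 2S^n \simeq_s Y \vee 2S^n$ and
$X \vee S^n \not\simeq Y \vee S^n$.
\end{corollary}

The results of \cite{HN25} on Swan modules arising from group automorphisms are
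independent of these, and we do not consider them.

\subsection*{Organisation of the paper}
Section~\ref{s:swan} contains the complete proofs of Theorems~\ref{thmx:main}
and~\ref{thmx:square}. Corollary~\ref{cor:CW} is deduced in Section~\ref{s:CW}.

\section{Swan modules over quaternion groups} \label{s:swan}

After fixing notation in Section~\ref{ss:prelim}, we treat stable freeness in
Section~\ref{ss:stablyfree} and freeness in Section~\ref{ss:free}. These two
parts can be read in either order, and are combined in Section~\ref{ss:proof}.

\subsection*{Conventions}
Modules are left modules, and matrices act on row vectors from the right. The
augmentation of a group ring is denoted by $\varepsilon$.

\subsection{Preliminaries} \label{ss:prelim}

We start with the half of Swan's freeness criterion that we need.

\begin{lemma} \label{lemma:unit}
Let $G$ be a finite group. If $(N,r)$ is free, then there exists $u \in \Z G$
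with $\varepsilon(u) = \pm r$ whose image in $\Z G/N$ is a unit.
\end{lemma}

\begin{proof}
Comparing ranks over $\Z$, there is an isomorphism $f \colon (N,r) \to \Z G$.
Both modules have fixed submodule $\Z N$, so $f(N) = \pm N$. Put $u = f(r)$.
Then $\varepsilon(u) N = Nu = f(rN) = \pm rN$. Since $f$ is onto, we have
$\Z G u + \Z N = \Z G$. So $u$ has a left inverse in $\Z G/N$, which is
two-sided because this ring embeds in a finite-dimensional $\Q$-algebra.
\end{proof}

For the rest of the section, $p$ is an odd prime, $\zeta = e^{2\pi i/p}$ and
\[ G = Q_{8p} = \langle z,t,y \mid z^p = t^4 = [z,t] = 1,\ y^2 = t^2,\
yzy^{-1} = z^{-1},\ yty^{-1} = t^{-1} \rangle. \]
Let $C = \langle z,t \rangle$, which is cyclic of order $4p$, and let
$Q = \langle t,y \rangle \cong Q_8$. Every element of $\Z G$ is uniquely of the
form $a+by$ with $a,b \in \Z C$. We have $ya = \bar{a}y$, where the bar is the
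involution of $\Z C$ which inverts group elements. If $\xi^p = \tau^4 = 1$, we
write $a(\xi,\tau)$ for the complex number obtained by setting $z=\xi$ and
$t = \tau$. Under this evaluation, the bar becomes complex conjugation.

Let $\Sigma = 1+z+\dots+z^{p-1}$, which is central in $\Z G$, and define
\[ A = \Z C/(\Sigma) = \Z[\zeta][t]/(t^4-1), \qquad
\Gamma = \Z G/(\Sigma) = A \oplus Ay. \]
Since $\Sigma$ divides $N$, the ring $\Gamma$ is a quotient of $\Z G/N$. There
is a commutative square of surjections
\begin{equation} \label{eq:square}
\begin{tikzcd}
\Z G \ar[r] \ar[d,"z \mapsto 1"'] & \Gamma \ar[d,"\zeta \mapsto 1"] \\
\Z Q \ar[r] & \F_p Q.
\end{tikzcd}
\end{equation}
For $u = a+by$ in $\Z G$ or in $\Gamma$, the \textit{reduced norm} of $u$ is the
central element
\[ \nu(u) = a\bar{a} - t^2 b\bar{b}. \]

\begin{lemma} \label{lemma:norm}
An element $u \in \Gamma$ is a unit if and only if $\nu(u)(\zeta,\tau)$ is a
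unit of $\Z[\zeta,i]$ for each $\tau \in \{\pm 1, \pm i\}$.
\end{lemma}

\begin{proof}
The map $\nu$ is multiplicative, being the determinant of the representation
$a+by \mapsto \left(\begin{smallmatrix} a & b \\ t^2\bar{b} & \bar{a}
\end{smallmatrix}\right)$. Also $u(\bar{a}-by) = (\bar{a}-by)u = \nu(u)$. Hence
$u \in \Gamma^\times$ if and only if $\nu(u) \in A^\times$. Finally,
multiplication by $c \in A$ on the free $\Z[\zeta]$-module $A$ has determinant
$\prod_\tau c(\zeta,\tau)$.
\end{proof}

\subsection{A stably free Swan module} \label{ss:stablyfree}

In this subsection $p=7$. We will show:

\begin{prop} \label{prop:stablyfree}
Over $G = Q_{56}$, we have $(N,15) \oplus \Z G^2 \cong \Z G^3$.
\end{prop}

Let $N_Q \in \Z Q$ be the sum of the elements of $Q$, and put $s = 1-2N_Q$, so
that $\varepsilon(s) = -15$.

\begin{lemma} \label{lemma:matrix}
There exists $U \in \GL_2(\Gamma)$ with the same image in $M_2(\F_7 Q)$ as
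$\diag(s,1)$.
\end{lemma}

\begin{proof}
Let $\omega = \zeta+\zeta^2+\zeta^4 = \frac{1}{2}(-1+\sqrt{-7})$, which has
$\omega\bar{\omega} = 2$. Define $u = a+by \in \Gamma$ by
\[ a = (2+\omega) - (2+\bar{\omega})t, \qquad b = \omega(1+t^2). \]
The values at $(\zeta,\tau)$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
\tau & 1 & -1 & i & -i \\ \hline
a & \sqrt{-7} & 3 & \frac{1}{2}(3-\sqrt{7})(1-i) & \frac{1}{2}(3+\sqrt{7})(1+i) \\
b & 2\omega & 2\omega & 0 & 0 \\
\nu(u) & -1 & 1 & 8-3\sqrt{7} & 8+3\sqrt{7}
\end{array}
\]
The entries of the last row have product $-1$, so $u \in \Gamma^\times$ by
Lemma~\ref{lemma:norm}.

We have $\F_7 Q \cong \F_7^4 \times M_2(\F_7)$, where the first four coordinates
are the characters $(t,y) \mapsto (1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$, and
where $t$ has characteristic polynomial $X^2+1$ in the last. The map
$\zeta \mapsto 1$ sends $\omega$ and $\bar{\omega}$ to $3$, and so
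\[ u \mapsto 5(1-t) + 3(1+t^2)y = (-1,1,2,4,M), \qquad
s \mapsto (-1,1,1,1,I), \]
where $\det M = 5^2 \cdot 2 = 1 \in \F_7$. As $2^3 = 4^3 = 1$ in $\F_7$, the
image of $s$ is the image of $u^3$ multiplied by $c = (1,1,1,1,M^{-3})$.

Since $\SL_2(\F_7)$ is perfect, $c$ is a product of commutators in
$(\F_7 Q)^\times$. Whitehead's lemma says that, for a unit $g$ of any ring,
$\diag(g,g^{-1})$ is a product of elementary $2 \times 2$ matrices. The identity
\[ \diag(ghg^{-1}h^{-1},1) =
\diag(g,g^{-1}) \diag(h,h^{-1}) \diag((hg)^{-1},hg) \]
then shows that $\diag(c,1)$ is such a product too. Elementary matrices lift
along surjections, so $\diag(c,1)$ lifts to some $E \in \GL_2(\Gamma)$. Take
$U = \diag(u^3,1)E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stablyfree}]
Lift $U$ to $W \in M_2(\Z G)$. By \eqref{eq:square}, the image of $W$ in
$M_2(\Z Q)$ agrees with $\diag(s,1)$ mod $7$. Since $\Sigma$ maps to
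$7 \in \Z Q$, we can change $W$ by a multiple of $\Sigma$ to make this image
equal to $\diag(s,1)$. Now $W$ acts on the exact sequence
\[ 0 \to \Z Q^2 \xrightarrow{\ \Sigma\ } \Z G^2 \to \Gamma^2 \to 0, \]
as $\diag(s,1)$ on the left term and as the isomorphism $U$ on the right term.
By the snake lemma, $W$ has the same kernel and cokernel as $s$ acting on
$\Z Q$. The kernel is zero since $s$ is invertible in $\Q Q$. In the cokernel
$1 = 2N_Q$, so $G$ acts trivially on it and it is $\Z/\varepsilon(s) = \Z/15$.

On the other hand, $(N,15)/15\Z G$ is generated by the class of $N$, and so it
is also the trivial module $\Z/15$. We therefore have two projective resolutions
\[ 0 \to \Z G^2 \xrightarrow{\ W\ } \Z G^2 \to \Z/15 \to 0, \qquad
0 \to \Z G \xrightarrow{\ 15\ } (N,15) \to \Z/15 \to 0, \]
and the result follows from Schanuel's lemma.
\end{proof}

\subsection{Free Swan modules} \label{ss:free}

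We return to an arbitrary odd prime $p$. By Lemma~\ref{lemma:unit}, the
following implies Theorem~\ref{thmx:square}.

\begin{prop} \label{prop:free}
If $u \in \Z Q_{8p}$ is a unit mod $N$, then $\varepsilon(u)$ or
$-\varepsilon(u)$ is a square mod $4p$.
\end{prop}

\begin{proof}
Write $u = a+by$, and let $\delta = \pm 1$. Once we know that $\varepsilon(u)$
is odd, we will fix $\delta$ so that $\delta\varepsilon(u) \equiv 1 \bmod 4$,
and show that $\delta\varepsilon(u)$ is a square mod $p$. We are free to
multiply $u$ by elements of $G$. Note that $u$ is a unit in $\Gamma$, so that
Lemma~\ref{lemma:norm} applies.

\smallskip
\textit{Step 1: the image in $\Z Q$.}
The ring $\Z Q/(1+t^2) = \Z[i,j]$ of integral quaternions is a quotient of
$\Z G/N$, and its eight units are the images of the elements of $Q$. We may
therefore assume that $u$ maps to $1+(1+t^2)v \in \Z Q$ for some $v$. In
particular, $a(1,i)=1$.

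For each of the four characters $\chi \colon Q \to \{\pm 1\}$, we have
$\chi(u) = 1+2\chi(v)$ and $\chi(v) \equiv \varepsilon(v) \bmod 2$. Hence
$\varepsilon(u)$ is odd and $\chi(u) \equiv \varepsilon(u) \equiv \delta \bmod 4$.
If $\chi$ is non-trivial, then it kills $N$, so $\chi(u) = \pm 1$ and thus
$\chi(u) = \delta$. The four numbers $\chi(u)$ are $a(1,\tau) \pm b(1,\tau)$ for
$\tau = \pm 1$, and multiplying them in pairs gives
\begin{equation} \label{eq:values}
\nu(u)(1,1) = \delta\varepsilon(u), \qquad \nu(u)(1,-1) = 1.
\end{equation}

\smallskip
\textit{Step 2: we may assume that $b(\zeta,i) = 0$ and that $a(\zeta,i)$ is
real.}
Put $\alpha = a(\zeta,i)$ and $\beta = b(\zeta,i)$. By Step 1,
$\alpha \equiv 1 \bmod (1-\zeta)$, and so $\alpha \ne 0$. The element
$\nu(u)(\zeta,i) = |\alpha|^2+|\beta|^2$ is a unit. As $\sigma$ runs over the
abelian group $\mathrm{Gal}(\Q(\zeta,i)/\Q)$, we get
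\[ 1 = \prod_\sigma \left(|\sigma\alpha|^2+|\sigma\beta|^2\right)
\ge \prod_\sigma |\sigma\alpha|^2 + \prod_\sigma |\sigma\beta|^2. \]
Both terms on the right are integers and the first is positive. Hence
$\beta = 0$ and $\alpha$ is a unit.

Now $\alpha/\bar{\alpha}$ is an algebraic integer all of whose conjugates have
absolute value $1$. By Kronecker's theorem it is a root of unity, and so has the
form $i^k\zeta^l$. It is congruent to $1$ mod $(1-\zeta)$, and the four powers
of $i$ are distinct in $\Z[\zeta,i]/(1-\zeta) = \Z[i]/p$. Therefore $i^k = 1$,
and $\alpha/\bar{\alpha} = \zeta^{-2m}$ for some $m$ since $p$ is odd. Replacing
$u$ by $z^m u$ makes $\alpha$ real, and does not change the image of $u$ in
$\Z Q$.

\smallskip
\textit{Step 3: the real units $w_\pm = \nu(u)(\zeta,\pm 1) \in \Z[\zeta]$ are
congruent mod $4$.}
The kernel of the map $A \to \Z[\zeta,i]$, $t \mapsto i$ is generated by
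$1+t^2$. By Step 2, it contains $b$ and $a-\bar{a}$. Both elements thus become
divisible by $2$ in the ring $A/(t^2-1) = \Z[\zeta] \oplus \Z[\zeta]t$. Writing
$a = a_0+a_1t$ in this ring, we obtain
\[ \nu(u) = a\bar{a} - b\bar{b} \equiv a^2 \equiv a_0^2+a_1^2 \mod 2. \]
So $\nu(u) = c_0+2c_1t$ for some $c_0,c_1 \in \Z[\zeta]$, and
$w_+ - w_- = 4c_1$.

\smallskip
\textit{Step 4: taking norms.}
The norms of $w_\pm$ from $\Q(\zeta+\zeta^{-1})$ to $\Q$ are
\[ n_\pm = \prod_{k=1}^{(p-1)/2} \nu(u)(\zeta^k,\pm 1). \]
They lie in $\{1,-1\}$ and, by Step 3, they are congruent mod $4$. Hence
$n_+ = n_-$. Reducing this equality mod $(1-\zeta)$ and using
\eqref{eq:values} gives $(\delta\varepsilon(u))^{(p-1)/2} \equiv 1 \bmod p$. By
Euler's criterion, $\delta\varepsilon(u)$ is a square mod $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmx:main}} \label{ss:proof}

The module $(N,15)$ over $Q_{56}$ is stably free by
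Proposition~\ref{prop:stablyfree}. Since $15$ is not a square mod $4$ and $-15$
is not a square mod $7$, neither is a square mod $28$. So $(N,15)$ is not free,
by Theorem~\ref{thmx:square}. \qed

\begin{remark}
The unit of $\Gamma$ in Lemma~\ref{lemma:matrix} has $w_+ = -1$ and $w_- = 1$,
so it violates the congruence in Step 3. This is possible because its component
$M \in \SL_2(\F_7)$ does not come from one of the eight units of $\Z[i,j]$.
After passing to $2 \times 2$ matrices, that component can be removed by
elementary operations. This accounts for the difference between freeness and
stable freeness.
\end{remark}

\section{CW-complexes from Swan modules} \label{s:CW}

We now prove Corollary~\ref{cor:CW}, following the strategy of
\cite[Section 3]{HN25} and \cite{Dy76}. We use Dyer's theorem that, if two
finite $n$-complexes $X$ and $Y$ with $(n-1)$-connected universal covers have
the same finite fundamental group and the same Euler characteristic, then
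$X \vee 2S^n \simeq_s Y \vee 2S^n$ (\cite[Theorem 1]{Dy78} and
\cite[Theorem 3]{Dy81}).

\subsection{Construction}

Let $G = Q_{56}$ and $n = 4m-1$, and let $X = S^n/G$, where $G \le S^3$ acts on
the unit sphere of $\mathbb{H}^m$. Choose a finite cell structure on $X$ with a
single $n$-cell, and let $K$ be the $(n-1)$-skeleton. Then $\pi_n(X) \cong \Z$,
the $k$-invariant $k_X$ generates $H^{n+1}(G;\Z) \cong \Z/56$, and
$\pi_{n-1}(K) \cong \Z G/N$ is generated by the attaching map of the $n$-cell.

The map $(N,15) \to \Z G/N$ given by $N \mapsto 0$ and $15 \mapsto 1$ is onto,
with kernel $\Z N$. By Proposition~\ref{prop:stablyfree}, it gives a surjection
\[ \Z G^3 \cong (N,15) \oplus \Z G^2 \to \Z G/N \oplus \Z G^2
\cong \pi_{n-1}(K \vee 2S^{n-1}). \]
Let $Y$ be the result of attaching three $n$-cells to $K \vee 2S^{n-1}$ along
the images of a basis. Its universal cover is $(n-1)$-connected,
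$\pi_n(Y) = \Z N \cong \Z$ and $\chi(Y) = \chi(X)$. The inclusion of $K$ extends
to a map $X \to Y$ which is given on $n$-chains by $1 \mapsto (15,0)$. This map
is multiplication by $15$ on $\pi_n$, and so $k_Y = 15k_X$.

\subsection{Proof of Corollary~\ref{cor:CW}}

Dyer's theorem gives $X \vee 2S^n \simeq_s Y \vee 2S^n$. Suppose that there is a
homotopy equivalence $X \vee S^n \to Y \vee S^n$, inducing $\theta \in \Aut(G)$.
It induces a $\theta$-semilinear automorphism of $\pi_n = \Z \oplus \Z G$.
Composing with $\id \oplus\, \theta^{-1}$ gives a $\Z G$-linear automorphism,
which must have the form
\[ (l,w) \mapsto (dl + e\,\varepsilon(w),\ hlN + wu), \qquad
d,e,h \in \Z, \quad u \in \Z G. \]
Since $H^{n+1}(G;\Z G) = 0$, naturality of $k$-invariants gives
$d\,k_X = 15\,\theta^*k_X$.

The automorphism $\theta$ preserves $C$, the only cyclic subgroup of order $28$,
and acts on it as a $q$th power map for some $q$. It therefore acts on
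$H^{4m}(C;\Z) \cong \Z/28$ by $q^{2m}$. The restriction of $k_X$ generates this
group, being the $k$-invariant of the lens space $S^n/C$. Hence
$d \equiv 15q^{2m} \bmod 28$.

Our automorphism of $\Z \oplus \Z G$ induces automorphisms of the fixed
submodule $\Z \oplus \Z N$ and of the quotient $\Z G/N$. The first has
determinant $d\,\varepsilon(u) - 56eh = \pm 1$, and the second shows that $u$ is
a unit mod $N$. By Proposition~\ref{prop:free}, $d$ or $-d$ is a square mod
$28$. The same is then true of $15$ or $-15$, which is a contradiction. \qed

\end{document}
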